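\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\Cb}{{\mathbb C}}
\newcommand{\Eb}{{\mathbb E}}
\newcommand{\Nb}{{\mathbb N}}
\newcommand{\Rb}{{\mathbb R}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[A Lyapunov type theorem from calculus]
      {A Lyapunov type theorem from the second derivative test}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Akemann and Weaver \cite{AW} deduced from the Marcus-Spielman-Srivastava
theorem that if $\sum u_iu_i^* \leq I$ and $\|u_i\|^2 \leq \epsilon$, then
each matrix $\sum t_iu_iu_i^*$ with $0 \leq t_i \leq 1$ lies within
$O(\epsilon^{1/8})$ of a subset sum $\sum_{i \in S} u_iu_i^*$. We give a short
proof from scratch, by maximizing an explicit rational function and applying
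the second derivative test. It yields the error $12\epsilon^{1/2}$ and works
for positive matrices of any rank with trace at most $\epsilon$. Weaver's
form of the Kadison-Singer theorem is not assumed, and comes out as a special
case.
\end{abstract}

\maketitle

In 2013 Akemann and Weaver obtained the following approximate version of
Lyapunov's convexity theorem (\cite{AW}, Theorem 1.4):

\begin{theo}\label{awthm}
Suppose $u_1, \ldots, u_m \in \Cb^d$ satisfy $\sum_i u_iu_i^* \leq I$ and
$\max_i \|u_i\|^2 \leq \epsilon$. Then for any $t_1, \ldots, t_m \in [0,1]$,
some $S \subseteq \{1, \ldots, m\}$ satisfies
$$\left\|\sum_{i \in S}u_iu_i^* - \sum_{i=1}^m t_iu_iu_i^*\right\|
= O(\epsilon^{1/8}).$$
\end{theo}

\noindent The norm is the operator norm and the implied constant is absolute.
We say ``positive'' for positive semidefinite, and write $A \leq B$ or $A < B$
when $B - A$ is respectively positive or positive definite.

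The purpose of this note is to prove Theorem \ref{awthm} using only calculus
and basic linear algebra. The case $t_i = \frac{1}{2}$ already gives Weaver's
conjecture $KS_2$, and with it a positive solution to the Kadison-Singer
problem \cite{W}. So any proof must either quote a solution of that problem
or contain one.

The proof in \cite{AW} quotes the solution by Marcus, Spielman, and Srivastava
\cite{MSS}, which rests on real stable polynomials, interlacing families, and
a multivariate barrier argument. By developing those methods further, Kyng,
Luh, and Song \cite{KLS} reduced the error to $O(\epsilon^{1/2})$. Bownik
\cite{B} got the same bound for positive matrices of small trace, as had been
conjectured in \cite{AW}.

Proofs without polynomials appeared in 2026. Akbas and Sra \cite{AS} approach
the signing problem through small-ball inequalities. Closer to us are the
rounding algorithms found independently by Ezeunala and Jiang \cite{EJ},
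Kathuria \cite{K2}, and Song and Yue \cite{SY}, and their higher rank
extensions \cite{JSS, K3}. The argument of \cite{EJ} allows any starting point
in the cube, and so covers Theorem \ref{awthm}. Its potential function is the
value of a semidefinite program. To show that this potential can be decreased
one uses duality, the implicit function theorem, a linearized system for the
optimizer, and a random step with a specially chosen covariance.

Our strategy comes from \cite{EJ}. Each unrounded index holds a reserve,
measured by a resolvent. Either some reserve is large enough to pay for
rounding its index, or there is a direction in which the curvature of the
reserves outweighs that of matrix inversion. Reserves that vary independently
of the coefficients, and an existence proof by compactness, also occur in
\cite{K3}. What we add is a way to run this strategy with $2m$ real variables
subject to $m$ explicit scalar inequalities. We maximize the product of the
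$m$ slacks, and the whole second order analysis reduces to estimating the
trace of one Hessian in two ways. None of the tools listed above is needed.
Only the proof is new: the constant is worse than those of \cite{KLS, B}, and
we make no algorithmic claim.

Several smaller ingredients are also borrowed. Traces against a resolvent
serve as barriers in \cite{BSS, MSS}, and the doubling of the space which
makes a one-sided bound two-sided is from \cite{MSS}. Exploiting an excess of
variables over constraints goes back to Beck and Fiala \cite{BF}. Second order
arguments of this kind for vector discrepancy can be found in \cite{PV, RS}.

Section 1 contains the entire proof. The two brief sections after it are
supplements.

\section{The main result}

We begin by differentiating two functions. Primes always denote derivatives
along a line, evaluated at its base point.

\begin{lemma}\label{lem1}
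Let $P > 0$, $W \geq 0$, and $C = C^*$ be matrices of the same size, and put
$s(\tau) = \tr(W(P - \tau C)^{-1})$. Then at $\tau = 0$ we have
$(s^2)'' \geq 0$. If $C \geq 0$ then also
$$(s^2)'' \leq 3\tr(CP^{-1})\cdot(s^2)'.$$
\end{lemma}

\begin{proof}
Choose an orthonormal eigenbasis of $P^{-1/2}CP^{-1/2}$, with eigenvalues
$\lambda_k$, and let $c_k \geq 0$ be the diagonal entries of
$P^{-1/2}WP^{-1/2}$ in this basis. Then
$s(\tau) = \sum c_k/(1 - \tau\lambda_k)$, so at $\tau = 0$
$$s = \sum c_k, \qquad s' = \sum c_k\lambda_k, \qquad
s'' = 2\sum c_k\lambda_k^2.$$
Hence $(s^2)'' = 2(s')^2 + 2ss'' \geq 0$. If $C \geq 0$ then each $\lambda_k$
lies between $0$ and $a = \tr(CP^{-1})$. Thus $0 \leq s' \leq as$ and
$s'' \leq 2as'$, which gives $(s^2)'' \leq 6ass' = 3a(s^2)'$.
\end{proof}

The second function lives on the triangle
$\Delta = \{(x,y) \in [0,1]^2: x + y \geq 1\}$. Define
$$r = x + y - 1, \qquad w = 3 - x^2 - y^2, \qquad \delta = r/w, \qquad
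\phi = r^2/w.$$
On $\Delta$ we have $0 \leq r \leq 1 \leq w \leq 3$, so $\delta$ and $\phi$
take values in $[0,1]$. In any direction $v \in \Rb^2$ we find
$\phi' = 2\delta r' - \delta^2w'$ and then, as $r' - \delta w' = w\delta'$,
that $\phi'' = 2w(\delta')^2 + 2\delta^2\|v\|^2$. Therefore
\begin{equation}\label{phi}
\phi \leq 3\delta^2, \qquad
\partial_x\phi,\ \partial_y\phi \leq 4\delta, \qquad
\phi'' \geq 2\delta^2\|v\|^2.
\end{equation}

The next lemma picks one matrix from each of $m$ pairs $A_i, B_i$ while
keeping the total below a given matrix $U$. Think of $x_i$ and $y_i$ as the
amounts of $A_i$ and $B_i$ for which room has been set aside. A fractional
choice would have $x_i + y_i = 1$. We ask for a reserve $x_i + y_i - 1$
at least proportional to the size of the $i$th pair relative to the room
that is left.

\begin{lemma}\label{lem2}
Let $A_1, B_1, \ldots, A_m, B_m \geq 0$ and $U > 0$ be matrices of the same
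size. For $z = (x_1, y_1, \ldots, x_m, y_m) \in \Delta^m$ put
$$P(z) = U - \sum_{i=1}^m (x_iA_i + y_iB_i),$$
and when $P(z) > 0$ put
$$s_i(z) = \tr\big((A_i + B_i)P(z)^{-1}\big), \qquad
g_i(z) = \phi(x_i,y_i) - 108\,s_i(z)^2.$$
Call $z$ admissible if $P(z) > 0$ and $g_i(z) > 0$ for all $i$. If there is an
admissible point, then some $S \subseteq \{1, \ldots, m\}$ satisfies
$$\sum_{i \in S} A_i + \sum_{i \notin S} B_i < U.$$
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m = 0$ being trivial.

First, the product $g_1 \cdots g_m$ attains a maximum on the admissible set.
Indeed, at an admissible point the positive matrix
$P^{-1/2}(A_i + B_i)P^{-1/2}$ has trace $s_i \leq 1$. So $A_i + B_i \leq P$
for all $i$, and hence $U \leq (m+1)P$. If $z \in \Delta^m$ is a cluster point
of a maximizing sequence, it follows that $P(z) > 0$. By continuity the
numbers $g_i(z)$ are nonnegative and their product is the supremum, which is
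positive. So $z$ is an admissible maximizer. Fix it.

Suppose $x_j = 1$ for some $j$. Put $j$ in $S$, delete the $j$th pair, and
replace $U$ by $U - A_j \geq P(z) > 0$. This changes $P(z)$ to
$P(z) + y_jB_j$, so none of the remaining $s_i$ increases. The remaining
coordinates of $z$ thus form an admissible point, and we are done by
induction. If $y_j = 1$ we argue in the same way with $U - B_j$, leaving $j$
out of $S$.

We show that one of these cases must occur. If not, then $z$ is interior to
$\Delta^m$, because $g_i(z) > 0$ rules out $x_i + y_i = 1$. So $\sum\log g_i$
has a local maximum at $z$. Using the positive constants $\mu_i = 1/g_i(z)$,
define the functions
$$h = \sum_i \mu_i\phi(x_i,y_i), \qquad f = 108\sum_i \mu_is_i^2.$$
The first and second derivative tests say that at $z$, in every direction
$v \in \Rb^{2m}$,
\begin{equation}\label{tests}
h' - f' = 0, \qquad h'' - f'' \leq \sum_i \mu_i^2(g_i')^2.
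\end{equation}
From now on everything is evaluated at $z$. Let $M$ be the Hessian of $f$,
which is positive by Lemma \ref{lem1}. Write $\delta_j = \delta(x_j,y_j) > 0$,
and let $D$ be the $2m \times 2m$ diagonal matrix with the entry
$2\mu_j\delta_j^2$ in both the $x_j$ and the $y_j$ positions. We estimate the
trace of the positive matrix $K = D^{-1/2}MD^{-1/2}$ in two ways.

The directions in which $g_1' = \cdots = g_m' = 0$ form a subspace
$V \subseteq \Rb^{2m}$ of dimension at least $m$. For $v \in V$,
(\ref{tests}) and (\ref{phi}) give
$$\langle Mv,v\rangle = f'' \geq h'' \geq \langle Dv,v\rangle.$$
So the compression of $K$ to $D^{1/2}V$ is at least the identity, and
therefore $\tr K \geq m$.

On the other hand, $\partial_{x_j}f = \partial_{x_j}h \leq 4\mu_j\delta_j$ by
(\ref{tests}) and (\ref{phi}). Applying Lemma \ref{lem1} with $C = A_j$ to
each term of $f$, we get
$$\partial_{x_j}^2f \leq 3\tr(A_jP^{-1})\,\partial_{x_j}f
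\leq 12\mu_j\delta_j\tr(A_jP^{-1}),$$
and the same holds with $y_j$ and $B_j$. Also
$108s_j^2 < \phi(x_j,y_j) \leq 3\delta_j^2$, so that $s_j < \delta_j/6$. Hence
$$\partial_{x_j}^2f + \partial_{y_j}^2f \leq 12\mu_j\delta_js_j
< 2\mu_j\delta_j^2.$$
Dividing by $2\mu_j\delta_j^2$ and summing over $j$ yields $\tr K < m$, a
contradiction.
\end{proof}

All that remains is to exhibit an admissible point.

\begin{theo}\label{main}
Suppose $T_1, \ldots, T_m \in M_d(\Cb)$ are positive, $\sum_i T_i \leq I$, and
$\max_i \tr T_i \leq \epsilon$. Then for any $t_1, \ldots, t_m \in [0,1]$,
some $S \subseteq \{1, \ldots, m\}$ satisfies
$$\left\|\sum_{i \in S}T_i - \sum_{i=1}^m t_iT_i\right\|
\leq 12\sqrt{\epsilon}.$$
\end{theo}

\begin{proof}
Let $\eta = 6\sqrt{\epsilon}$. We may assume $0 < \eta \leq 1$, as otherwise
$S = \emptyset$ works. Set
$$A_i = T_i \oplus 0, \qquad B_i = 0 \oplus T_i, \qquad
x_i = t_i + \eta(1 - t_i), \qquad y_i = 1 - t_i + \eta t_i,$$
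and $U = \eta I + \sum (x_iA_i + y_iB_i)$. Then $(x_i,y_i) \in \Delta$ and
$x_i + y_i - 1 = \eta$. At this point $P = \eta I$, so
$s_i \leq 2\epsilon/\eta = \eta/18$ and
$$108s_i^2 \leq \eta^2/3 < \phi(x_i,y_i).$$
Thus Lemma \ref{lem2} applies. Since $\sum T_i \leq I$, the two diagonal blocks
of its conclusion give
$$\sum_{i \in S} T_i \leq \sum_{i=1}^m t_iT_i + 2\eta I, \qquad
\sum_{i \notin S} T_i \leq \sum_{i=1}^m (1 - t_i)T_i + 2\eta I.$$
For $X = \sum_{i \in S}T_i - \sum_i t_iT_i$ these read $X \leq 2\eta I$ and
$-X \leq 2\eta I$.
\end{proof}

Theorem \ref{awthm} follows by taking $T_i = u_iu_i^*$, whose trace is
$\|u_i\|^2$. (There we may assume $\epsilon \leq 1$, and then
$\epsilon^{1/2} \leq \epsilon^{1/8}$.)

\section{Infinite dimensions}

As in \cite{AW}, compactness removes the finiteness assumptions. This
recovers, with a larger constant, Bownik's Lyapunov theorem for operators of
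small trace \cite{B}. Infinite sums are taken in the strong operator topology.

\begin{coro}
Theorem \ref{main} also holds for an infinite sequence $(T_i)$ of positive
operators on a Hilbert space, with $S \subseteq \Nb$.
\end{coro}

\begin{proof}
Write $X_S = \sum_{i \in S}T_i - \sum_i t_iT_i$, and let $E$ be a finite rank
projection. The series $\sum ET_iE$ converges in norm, so
$S \mapsto \|EX_SE\|$ is continuous on the compact space $\{0,1\}^\Nb$.
Applying Theorem \ref{main} to $ET_1E, \ldots, ET_mE$ and letting
$m \to \infty$ shows that its minimum is at most $12\sqrt{\epsilon}$. The
compact sets $\{S: \|EX_SE\| \leq 12\sqrt{\epsilon}\}$ are therefore nonempty.
They shrink as $E$ grows, so they have a common point $S$, and then
$\|X_S\| \leq 12\sqrt{\epsilon}$.
\end{proof}

\section{Random vectors}

A reader who is willing to assume the result quoted in \cite{AW} can also
shorten the argument given there. That result is the following (\cite{MSS},
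Theorem 1.4 in the published numbering):

\begin{theo}\label{mssthm}
If $\epsilon > 0$ and $v_1, \ldots, v_n$ are independent, finitely supported
random vectors in $\Cb^k$ with $\sum \Eb v_iv_i^* = I$ and
$\Eb\|v_i\|^2 \leq \epsilon$ for all $i$, then
$\|\sum v_iv_i^*\| \leq (1 + \sqrt{\epsilon})^2$ with positive probability.
\end{theo}

One application of it gives Theorem \ref{awthm}, with no rescaling, spectral
truncation, or grouping of coefficients. Independently for each $i$, put $i$
in $S$ with probability $t_i$. Let $v_i = u_i \oplus 0$ if $i \in S$ and
$v_i = 0 \oplus u_i$ if not. The matrix $I - \sum \Eb v_iv_i^*$ is positive, so
it is a finite sum of matrices $uu^*$ with $\|u\|^2 \leq \epsilon$. Adjoin
these vectors $u$ as constant random vectors. (This is the standard
completion to a tight frame; compare \cite{W} and \cite{AW}, Section 3.) By
Theorem \ref{mssthm}, some outcome satisfies
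$$\sum_{i=1}^m (v_iv_i^* - \Eb v_iv_i^*) \leq (2\sqrt{\epsilon} + \epsilon)I.$$
The left side is $X \oplus (-X)$, where
$X = \sum_{i \in S}u_iu_i^* - \sum_i t_iu_iu_i^*$. Hence
$\|X\| \leq 2\sqrt{\epsilon} + \epsilon$.

\begin{thebibliography}{99}

\bibitem{AS}
E.\ Akbas and S.\ Sra, Boolean small-ball inequalities for discrepancy theory,
arXiv:2609.20785.

\bibitem{AW}
C.\ Akemann and N.\ Weaver, A Lyapunov type theorem from Kadison-Singer,
arXiv:1308.5276; {\it Bull.\ London Math.\ Soc.\ \bf 46} (2014), 517--524.

\bibitem{BSS}
J.\ Batson, D.\ A.\ Spielman, and N.\ Srivastava, Twice-Ramanujan sparsifiers,
{\it SIAM J.\ Comput.\ \bf 41} (2012), 1704--1721.

\bibitem{BF}
J.\ Beck and T.\ Fiala, ``Integer-making'' theorems,
{\it Discrete Appl.\ Math.\ \bf 3} (1981), 1--8.

\bibitem{B}
M.\ Bownik, On Akemann-Weaver conjecture, arXiv:2303.12954.

\bibitem{EJ}
E.\ Ezeunala and H.\ Jiang, Kadison-Singer in deterministic polynomial time,
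arXiv:2609.17266.

\bibitem{JSS}
A.\ Jadbabaie, A.\ Saberi, and S.\ Sra, Kadison-Singer partitions and
Bilu-Linial graph signings in polynomial time, arXiv:2609.23855.

\bibitem{K2}
T.\ Kathuria, A walk from free probability to matrix discrepancy II: Weaver's
problem and the Kadison-Singer conjecture, arXiv:2609.18913.

\bibitem{K3}
T.\ Kathuria, A walk from free probability to matrix discrepancy III: higher
rank Kadison-Singer and spectrally thin trees, arXiv:2609.21279.

\bibitem{KLS}
R.\ Kyng, K.\ Luh, and Z.\ Song, Four deviations suffice for rank 1 matrices,
arXiv:1901.06731.

\bibitem{MSS}
A.\ W.\ Marcus, D.\ A.\ Spielman, and N.\ Srivastava, Interlacing families II:
mixed characteristic polynomials and the Kadison-Singer problem,
{\it Ann.\ of Math.\ \bf 182} (2015), 327--350.

\bibitem{PV}
L.\ Pesenti and A.\ Vladu, Discrepancy minimization via regularization,
{\it Proceedings of the ACM-SIAM Symposium on Discrete Algorithms} (2023).

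\bibitem{RS}
V.\ Reis and Z.\ Song, Three standard deviations suffice while one does not,
arXiv:2609.34471.

\bibitem{SY}
Song and Yue, Polynomial time algorithms for the Kadison-Singer problem,
preprint (2026), as cited in \cite{EJ, JSS}.

\bibitem{W}
N.\ Weaver, The Kadison-Singer problem in discrepancy theory,
{\it Discrete Math.\ \bf 278} (2004), 227--239.

\end{thebibliography}

\end{document}
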